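\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Nonstandard graded Betti numbers, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Erman bounded the degrees of the syzygies of a module over a nonstandard
$\Z$-graded polynomial ring in terms of its Koszul regularity and its depth. We give a
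short proof of their bound, which applies one short exact sequence for each variable.
It needs no Tate resolutions, spectral sequences, duality or finite generation, and
the same sequences give their partial converse. In depth zero their formula is false
as stated, and our proof gives the sharp replacement. As an application, we recover
their bound on multigraded Betti numbers over Cox rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of Brown--Erman~\cite{BE},
which turns vanishing of local cohomology into vanishing of Betti numbers when the
variables have arbitrary positive degrees. Two questions guide the discussion.

\begin{question}\label{q:induction}
Can one pass from local cohomology to Betti numbers by an induction on the variables,
whatever their degrees?
\end{question}

\begin{question}\label{q:depth}
How exactly does the depth of a module enter the resulting bound?
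\end{question}

When all variables have degree $1$, Eisenbud--Goto~\cite[Theorem 1.2]{EG} argue by
cutting with a general linear form, and the depth does not appear in the bound. For
other degrees, a suitable linear form need not exist~\cite[Remark 3.2]{BE}. Benson's
weighted regularity~\cite{Ben} still determines the height of the Betti
table~\cite[Proposition 1.2]{Sym}. To bound each column separately, Brown and Erman
introduced Koszul regularity, which has since been used to study weighted scrolls and
curves~\cite{BR,BCS}.

We follow their notation. Fix a field $k$, and let $S=k[x_0,\dots,x_n]$, where
$\deg(x_t)=d_t$ and $1\le d_0\le\dots\le d_n$. Write $\m=(x_0,\dots,x_n)$ and
$\beta_{i,j}(M)=\dim_k\Tor_i^S(M,k)_j$.

\begin{notation}
For $A\subseteq\{0,\dots,n\}$, put $d_A=\sum_{t\in A}d_t$, and put $w=d_0+\dots+d_n$.
For $0\le m\le n+1$, let $w^m$ and $w_m$ be the maximum and minimum of $d_A$ over the
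sets $A$ of size $m$. As in~\cite{BE}, $w^{-1}=w_{-1}=-1$. We also put
$w^m=w+(m-n-1)$ for $m>n+1$.
\end{notation}

\begin{defn}[{\cite[Definition 1.5]{BE}}]
A graded $S$-module $M$ is \defi{Koszul $r$-regular} if $H^q_\m(M)_a\ne0$ implies
$a<r-w^{q-1}$.
\end{defn}

Here is the theorem. Modules need not be finitely generated.

\begin{thm}\label{main}
Let $M$ be a Koszul $r$-regular graded $S$-module, and let $e=\max\{\depth(M),1\}$.
Then
\[
\beta_{i,j}(M)=0\quad\text{for } j\ge r+w^{i+e}-w^{e-1}.
\]
\end{thm}

In positive depth, this is \cite[Theorems 1.6 and 3.1(a)]{BE}. Those theorems are
stated with $\depth(M)$ in place of $e$ in depth zero as well. Example~\ref{ex:zero}
shows that their depth zero statement is false for every choice of $d_0,\dots,d_n$ and
$i$ for which it differs from ours. Thus Theorem~\ref{main} proves their bound for all
degrees, depths and columns for which it is true, and corrects it for the others.

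The proof in~\cite{BE} uses the multigraded BGG correspondence, free resolutions of
differential modules, and Tate resolutions on weighted projective stacks. The shortest
earlier route that we know goes through Botbol--Chardin~\cite[Corollary 3.8]{BC}; see
also Chardin--Holanda~\cite[Proposition 3.9]{CH}. That corollary contains
Theorem~\ref{technical}(a) below, from which Theorem~\ref{main} follows by a numerical
inequality. It is proved by forming the \v Cech--Koszul double complex, showing that
one of its spectral sequences degenerates because Koszul homology is $\m$-torsion, and
comparing with the other.

Our contribution is the proof, which answers Question~\ref{q:induction}. We keep $M$
fixed and run the induction in the second argument of $\Tor^S(M,-)$. The only
homological tools are the long exact sequence of $\Tor$ and the fact that flat
resolutions compute $\Tor$. There is no Koszul complex and no spectral sequence, and
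$H^0_\m(M)$ does not have to be split off. Run backwards, the induction also proves the
partial converse \cite[Theorem 3.1(b)]{BE}, for which Brown and Erman use local
duality:

\begin{cor}\label{converse}
Let $M$ be a graded $S$-module.
\begin{enumerate}
\item If $\beta_{i,j}(M)=0$ whenever $j\ge r+w^{i+1}$, then $H^q_\m(M)_a=0$ whenever
$a\ge r-w_{q-1}$.
\item If $M$ is Cohen--Macaulay of depth $c\ge0$, then $M$ is Koszul $r$-regular if
and only if $\beta_{i,j}(M)=0$ whenever $j\ge r+w^{i+c}-w^{c-1}$.
\end{enumerate}
\end{cor}

Turning to Question~\ref{q:depth}, we will see that each nonzero module $H^q_\m(M)$
contributes its own bound $r+w^{i+q}-w^{q-1}$, and that one must take the largest.
These numbers decrease weakly for $q\ge1$, but they can increase from $q=0$ to $q=1$.
This is why depth zero is exceptional.

\begin{example}\label{ex:zero}
The module $M=\m\oplus k(-1)$ has depth zero. From $0\to\m\to S\to k\to0$, we see that
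$H^q_\m(M)_a\ne0$ only if $(q,a)$ is $(0,1)$ or $(1,0)$, or if $q=n+1$ and $a\le-w$.
Hence $M$ is Koszul $1$-regular. The minimal free resolution of $k$ gives
\[
\beta_{i,w^{i+1}}(M)\ne0\quad\text{for }0\le i\le n+1,
\]
using the summand $\m$ for $i\le n$ and the summand $k(-1)$ for $i=n+1$. So in depth
zero, Theorem~\ref{main} is sharp in every column. The formula of~\cite{BE} would give
$\beta_{i,j}(M)=0$ for $j\ge w^i+2$, which fails whenever $w^{i+1}>w^i+1$. For
instance, with degrees $2,3,5$ it would say that $M$ is generated in degrees at most
$1$.\footnote{The proof in~\cite{BE} first reduces to $H^0_\m(M)$ and $M/H^0_\m(M)$,
and the second module no longer has depth zero. The corollaries and the toric
application in~\cite{BE} are unaffected by the correction.}
\end{example}

In \S\ref{sec:toric}, we adapt the induction to prove the toric
bound~\cite[Theorem 4.3]{BE}.

\section{Background}

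\subsection{Local cohomology and depth}
Let $C$ be the \v Cech complex on $x_0,\dots,x_n$. It is the tensor product over $k$ of
the complexes $k[x_t]\to k[x_t^{\pm1}]$, each in cohomological degrees $0$ and $1$. For
every graded $S$-module $M$, we have $H^q_\m(M)=H^q(M\otimes_SC)$.

We take $\depth(M)$ to be the least $q$ with $H^q_\m(M)\ne0$; for finitely generated
modules this is the usual depth. If there is no such $q$, then
Theorem~\ref{technical}(a) shows that all Betti numbers vanish, and we read
Theorem~\ref{main} as saying so. A Cohen--Macaulay module has $H^q_\m(M)=0$ for
$q\ne\depth(M)$.

\subsection{Inverse polynomials}
Let $Q_t=k[x_t^{\pm1}]/k[x_t]$, which has basis $x_t^{-1},x_t^{-2},\dots$. For
$0\le t\le n+1$, consider the graded $S$-module
\[
E_t=Q_0\otimes_k\dots\otimes_kQ_{t-1},
\]
on which $x_t,\dots,x_n$ act by zero. In particular, $E_0=k$. Multiplication by $x_t$
is surjective on $Q_t$, and its kernel is spanned by $x_t^{-1}$. Tensoring over $k$
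with $E_t$, we get exact sequences of graded $S$-modules
\begin{equation}\label{ses}
0\longrightarrow E_t\xrightarrow{\ u\,\mapsto\, u\otimes x_t^{-1}\ }E_{t+1}(-d_t)
\xrightarrow{\ x_t\ }E_{t+1}\longrightarrow0\qquad(0\le t\le n).
\end{equation}
The last module $E_{n+1}$ computes local cohomology. This is classical (compare
\cite[Theorem 3.1]{CH}), and we include the proof.

\begin{lemma}\label{cech}
For every graded $S$-module $M$, there are graded isomorphisms
$H^q_\m(M)\cong\Tor^S_{n+1-q}(M,E_{n+1})$.
\end{lemma}

\begin{proof}
Each map $k[x_t]\to k[x_t^{\pm1}]$ is injective with cokernel $Q_t$. Since $k$ is a
field, the only cohomology of $C$ is therefore $E_{n+1}$, at the last term $C^{n+1}$.
The terms of $C$ are sums of localizations of $S$, so $C$ is a flat resolution of
$E_{n+1}$, with $C^q$ in homological degree $n+1-q$. Finally, $\Tor$ may be computed
from a flat resolution~\cite[Lemma 3.2.8]{Wei}.
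\end{proof}

\section{Proof of Theorem~\ref{main}}

We prove a more precise statement, which does not mention regularity. Part (a) is a
case of \cite[Corollary 3.8]{BC}. For finitely generated modules, part (b) is a case of
\cite[Corollary 3.13]{BC}. We use neither result.

\begin{thm}\label{technical}
Let $M$ be a graded $S$-module.
\begin{enumerate}
\item[(a)] If $\beta_{i,j}(M)\ne0$, then $H^{|A|-i}_\m(M)_{j-d_A}\ne0$ for some
$A\subseteq\{0,\dots,n\}$.
\item[(b)] If $H^q_\m(M)_a\ne0$, then $\beta_{n+1-q,j}(M)\ne0$ for some $j\ge a+w$.
\end{enumerate}
\end{thm}

The idea is that $\Tor^S(M,E_t)$ records the Betti numbers when $t=0$ and the local
cohomology when $t=n+1$. We follow a nonzero group from one end to the other. Each
variable either raises the homological degree by $1$ or lowers the internal degree by
$d_t$, and $A$ lists the variables of the second kind.

\begin{proof}
For all integers $p$ and $b$, the sequence \eqref{ses} gives an exact sequence
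\begin{equation}\label{les}
\Tor_{p+1}(M,E_{t+1})_b\to\Tor_p(M,E_t)_b\to\Tor_p(M,E_{t+1})_{b-d_t}
\xrightarrow{x_t}\Tor_p(M,E_{t+1})_b.
\end{equation}

(a) We claim that for each $0\le t\le n+1$, there is a set $A\subseteq\{0,\dots,t-1\}$
with
\[
\Tor_{i+t-|A|}(M,E_t)_{j-d_A}\ne0.
\]
For $t=0$, this is the hypothesis. Given the claim for some $t\le n$, take this group
as the second term of \eqref{les}. One of its two neighbors is nonzero. If it is the
left one, keep $A$; otherwise add $t$ to $A$. This proves the claim for $t+1$. By
Lemma~\ref{cech}, the case $t=n+1$ is (a).

(b) Let $p=n+1-q$. Every element of $E_{t+1}$ is killed by a power of $x_t$, so the
same holds for $\Tor_p(M,E_{t+1})$. If this module is nonzero in degree $s$, it thus
has a nonzero homogeneous element of degree at least $s$ that is killed by $x_t$. By
\eqref{les}, $\Tor_p(M,E_t)$ is then nonzero in some degree at least $s+d_t$. Start
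from $\Tor_p(M,E_{n+1})_a\ne0$, given by Lemma~\ref{cech}, and apply this for
$t=n,\dots,0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\beta_{i,j}(M)\ne0$. Take $A$ as in Theorem~\ref{technical}(a), and set
$q=|A|-i$. Since $H^q_\m(M)_{j-d_A}\ne0$, we have $q\ge\depth(M)$ and
$j-d_A<r-w^{q-1}$. As $d_A\le w^{i+q}$,
\begin{equation}\label{bound}
j<r+w^{i+q}-w^{q-1}.
\end{equation}
For $q\ge1$, the number $w^{i+q}-w^{q-1}$ is the sum of $i+1$ consecutive terms,
starting with the $q$th, of the nonincreasing sequence $d_n,\dots,d_0,1,1,\dots$. So if
$q\ge e$, it is at most $w^{i+e}-w^{e-1}$. The only other case is $q=0$ and $e=1$,
where this inequality reads $w^i+1\le w^{i+1}$ and again holds. Hence
$j<r+w^{i+e}-w^{e-1}$.
\end{proof}

The proof also shows that $\beta_{i,j}(M)\ne0$ forces $i+\depth(M)\le|A|\le n+1$. So
in positive depth, our convention for $w^m$ with $m>n+1$ has no effect on the theorem.

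\begin{remark}
The inductive step in (a) is modeled on the familiar hyperplane section estimate: if
$x$ is a homogeneous nonzerodivisor on $M$ and $H^q_\m(M/xM)_b\ne0$, then $H^q_\m(M)_b$
or $H^{q+1}_\m(M)_{b-\deg(x)}$ is nonzero. See~\cite[Lemma 3.4]{DS} for a weighted
version. To apply that estimate, one must find an element $x$ suited to $M$, and its
degree may exceed that of every variable. The sequences \eqref{ses} do not involve $M$,
so the variables themselves always serve. The comparison of sums of consecutive degrees
after \eqref{bound} is the one made in~\cite[\S3]{BE}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{converse}]
(1) Suppose $H^q_\m(M)_a\ne0$, so that $0\le q\le n+1$. Theorem~\ref{technical}(b) and
the hypothesis give $a+w<r+w^{n+2-q}=r+w-w_{q-1}$.

(2) Only $H^c_\m(M)$ is nonzero. If $M$ is Koszul $r$-regular, then $q=c$ in
\eqref{bound}, which is the required bound. Conversely, if the Betti numbers vanish as
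stated and $H^c_\m(M)_a\ne0$, then Theorem~\ref{technical}(b) gives
$a+w<r+w^{n+1}-w^{c-1}$, that is, $a<r-w^{c-1}$.
\end{proof}

\section{An application to multigraded Betti numbers}\label{sec:toric}

Now let $S$ be graded by an abelian group $G$, with $\deg(x_t)=d_t\in G$. Fix a subset
$I\subseteq\{0,\dots,n\}$ and a homomorphism $\deg_I\colon G\to\Z$ such that
$\deg_I(d_t)>0$ exactly when $t\in I$. Let $P=(x_t:t\in I)$. For $m\ge0$, let $w_I^m$
be the sum of the $\min\{m,|I|\}$ largest of the numbers $\deg_I(d_t)$ with $t\in I$.

\begin{thm}\label{toric}
Let $M$ be a $G$-graded $S$-module with $H^0_P(M)=0$. Suppose that $H^q_P(M)_a=0$
whenever $q>0$ and $\deg_I(a)\ge-w_I^{q-1}$. Then $\beta_{i,a}(M)=0$ whenever
$\deg_I(a)\ge w_I^{i+1}$.
\end{thm}

This contains \cite[Theorem 4.3]{BE}. There, $S$ is the Cox ring of a simplicial
projective toric variety $X$, the group $G$ is $\Cl(X)$, and $I$ is a primitive
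collection. The irrelevant ideal $B$ lies in $P$, so their hypothesis $H^0_B(M)=0$
implies $H^0_P(M)=0$.

\begin{proof}
For $t\notin I$, redefine $Q_t=k[x_t]$, and replace \eqref{ses} by
\[
0\longrightarrow E_{t+1}(-d_t)\xrightarrow{\ x_t\ }E_{t+1}\longrightarrow E_t
\longrightarrow0.
\]
For these $t$, if $\Tor_p(M,E_t)_b$ is nonzero, then so is $\Tor_p(M,E_{t+1})_b$ or
$\Tor_{p-1}(M,E_{t+1})_{b-d_t}$. These are the same two alternatives as before, one
homological degree lower. So if $\beta_{i,a}(M)\ne0$, the induction in
Theorem~\ref{technical}(a) produces a set $A$ with
$\Tor_{i+|I|-|A|}(M,E_{n+1})_{a-d_A}\ne0$.

As in Lemma~\ref{cech}, the \v Cech complex on the variables indexed by $I$ is a flat
resolution of the new $E_{n+1}$, of length $|I|$. Hence $H^q_P(M)_{a-d_A}\ne0$ for
$q=|A|-i$. The hypotheses give $q\ge1$ and
\[
\deg_I(a)<\deg_I(d_A)-w_I^{q-1}\le w_I^{i+q}-w_I^{q-1}\le w_I^{i+1}.\qedhere
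\]
\end{proof}

\end{document}
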